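\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\GG{{\mathbf G}}
\def\HH{{\mathbf H}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\def\lra{\longrightarrow}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\oo}{\otimes}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\mathfrak{Res}}
\newcommand{\DK}{\mathcal{D}_{\mathfrak{Kosz}}}
\newcommand{\DR}{\mathcal{D}_{\mathfrak{Res}}}

\begin{document}

\title[Vanishing resonance and the resonance divisor]{Vanishing resonance and the resonance divisor: short proofs}
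\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aprodu, Farkas, Raicu and Weyman computed the class of the resonance divisor of a morphism of vector bundles $\bigwedge^2\E\to\F$. Their proof rests on the vanishing theorem for Koszul modules and on a determinantal formula for the Chow form of the Grassmannian of lines. We give short proofs of all three results. The class is read off from the action of scalar matrices on the Chow form. The vanishing theorem follows by dualizing the complex that defines the Koszul module, with no use of Bott's theorem, Buchsbaum--Rim complexes or spectral sequences.
\end{abstract}

\maketitle

\section{Introduction}

Koszul modules were introduced by Papadima and Suciu \cite{PS} as an algebraic model for the Alexander invariants of groups. A sharp vanishing theorem for those of finite length has since led to bounds on Chen ranks \cite{AFPRW2}, to a proof of the Generic Green Conjecture \cite{AFPRW1}, and to the geometric applications in \cite{AFRW}. In this note we simplify the proofs of that theorem and of the two statements on divisors which \cite{AFRW} derives from it.

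\vskip 4pt

Let $V$ be a complex vector space of dimension $n\geq 3$, let $K\subseteq\bw^2V$ be a subspace, and write $S_q:=\Sym^qV$. For $q\geq 0$, the component $W_q(V,K)$ of the \emph{Koszul module} is the middle homology of
\begin{equation}\label{eq:W}
K\oo S_q\stackrel{\delta_2}\lra V\oo S_{q+1}\stackrel{\delta_1}\lra S_{q+2},
\end{equation}
where $\delta_2(v\wedge w\oo f)=w\oo vf-v\oo wf$ and $\delta_1(v\oo f)=vf$. With $K^\perp\subseteq\bw^2V^\vee$ the annihilator of $K$, the \emph{resonance variety} is
\[
\R(V,K):=\bigl\{a\in V^\vee: 0\neq a\wedge b\in K^\perp\mbox{ for some }b\in V^\vee\bigr\}\cup\{0\}.
\]

When $\dim K=2n-3$, non-trivial resonance occurs in codimension one. In families this leads to the \emph{resonance divisor} $\Res(\phi)$ of a morphism $\phi\colon\bw^2\E\to\F$, where $\E$ and $\F$ have ranks $e$ and $2e-3$. It consists of the points at which $\phi$ kills a tensor $s_1\wedge s_2\neq 0$, and its scheme structure is recalled in \S\ref{subsec:class}. The first theorem of \cite{AFRW} gives its class.

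\begin{thm}[{\cite[Theorem 1.1]{AFRW}}]\label{thm:class}
Let $\E$ and $\F$ be vector bundles of ranks $e$ and $2e-3$ on an algebraic stack $X$ over $\CC$, and let $\phi\colon\bw^2\E\to\F$ be a morphism for which $\Res(\phi)$ is a divisor. Then
\[
[\Res(\phi)]=\frac{(2e-4)!}{(e-2)!\,(e-1)!}\Bigl(c_1(\F)-\frac{4e-6}{e}\,c_1(\E)\Bigr)\in CH^1(X).
\]
\end{thm}

In \cite{AFRW} this is deduced, by a Chern class computation, from two other results. One is the vanishing theorem of \cite{AFPRW1}, \cite{AFPRW2}, on which most of that paper is built; see \cite[Theorem 2.2]{AFRW}.

\begin{thm}\label{thm:vanishing}
Let $K\subseteq\bw^2V$ be any subspace.
\begin{itemize}
\item[(i)] If $\R(V,K)=\{0\}$, then $W_q(V,K)=0$ for all $q\geq n-3$.
\item[(ii)] If $\R(V,K)=\{0\}$ and $0\leq q\leq n-4$, then
\[
\dim W_q(V,K)\leq\binom{n+q-1}{q}\frac{(n-2)(n-q-3)}{q+2},
\]
and equality holds when $\dim K=2n-3$.
\item[(iii)] If $\R(V,K)\neq\{0\}$, then $W_q(V,K)\neq 0$ for all $q\geq 0$.
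\end{itemize}
\end{thm}

The other compares two divisors on $\GG:=\Gr_{2n-3}\bigl(\bw^2V\bigr)$. Let $\DR$ be the reduced divisor where $\R(V,K)\neq\{0\}$. Let $\DK$ be the divisor of the determinant of $\delta_2\colon K\oo S_{n-3}\to\Ker(\delta_1)$, which is supported where $W_{n-3}(V,K)\neq 0$.

\begin{thm}[{\cite[Theorem 3.4]{AFRW}}]\label{thm:divisors}
As divisors on $\GG$, one has $\DK=(n-2)\cdot\DR$.
\end{thm}

We prove all three theorems without assuming any result on Koszul modules. Besides general facts such as Bertini's theorem, we use the cohomology of line bundles on projective space, and the fact that $\Gr_2(\CC^n)$ has dimension $2n-4$ and Pl\"ucker degree
\begin{equation}\label{eq:catalan}
c:=\frac{(2n-4)!}{(n-2)!\,(n-1)!},
\end{equation}
see \cite[Proposition 4.12]{EH}.

\vskip 4pt

\noindent{\bf Earlier proofs of the vanishing theorem.}
The substance of Theorem \ref{thm:vanishing} is part (i). The proof in \cite{AFPRW1}, \cite{AFPRW2}, which is also the one presented in the recent survey \cite{F}, takes place on $\Gr_2(V^\vee)$. It twists the Koszul complex of $K$ by a symmetric power of the tautological bundle and controls the hypercohomology spectral sequence with Bott's theorem. Closer to ours is the method of Raicu and Sam \cite[\S3]{RS} for bi-graded Koszul modules, used in the singly graded case by Raicu and VandeBogert \cite[\S7]{RV}. There one forms the Buchsbaum--Rim complex of the surjection $K\oo\OO\to\Omega(2)$ on projective space, and computes the cohomology of the divided powers occurring in its terms.

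We start from the same surjection, but do not resolve its kernel. The \emph{dual} $Q$ of the kernel already has a linear resolution, namely the transpose of \eqref{eq:W}, whose exactness is the very definition of vanishing resonance. Then $W_q(V,K)$ is a direct summand of $H^1\bigl(Q^{\oo k}(q-n+2)\bigr)$ for a suitable $k$, and these groups vanish by induction on $k$.

The tools in this argument are known. The bundle $Q$ is an analogue of the BGG sheaf of Lazarsfeld and Popa \cite{LP}, who note that a linear resolution makes it $0$-regular. Lemma \ref{lem:tensor} is a case of the standard bound for the regularity of tensor products \cite[\S1.8]{L04}. The idea of controlling a kernel bundle through an exterior power of its dual is taken from Lazarsfeld \cite{L87}; see also \cite{Y} for a recent use of exterior powers in the study of syzygy bundles. To our knowledge, it has not been observed that these tools prove Theorem \ref{thm:vanishing}(i). Part (ii) is deduced from (i) as in \cite{AFPRW2}, and (iii) goes back to \cite{PS}.

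\vskip 4pt

\noindent{\bf The resonance divisor.}
Our proof of Theorem \ref{thm:class} is independent of the other two theorems and involves no Koszul modules. It uses the principle that the class of an invariant hypersurface is the weight of its equation. Tseng \cite[\S2]{T} applied this principle to morphisms $\Sym^k\E\to\F$, and we apply it to the Chow form. Theorem \ref{thm:divisors} comes from the same comparison of degrees as in \cite{AFRW}. Since the Chow form is irreducible, the corank estimate used there can be omitted.

\section{Koszul modules with vanishing resonance}

Throughout, $Z_q$ denotes the kernel of $\delta_1\colon V\oo S_{q+1}\to S_{q+2}$, so that $W_q(V,K)=Z_q/\delta_2(K\oo S_q)$.

\subsection{The vanishing theorem}
Assume $\R(V,K)=\{0\}$, and let $\PP\cong\PP^{n-1}$ be the space of lines in $V^\vee$. The complex \eqref{eq:W} is obtained by twisting
\[
K\oo\OO_\PP\stackrel{\delta_2}\lra V\oo\OO_\PP(1)\stackrel{\delta_1}\lra\OO_\PP(2)
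\]
by $\OO_\PP(q)$ and taking global sections. At a point $[a]\in\PP$, the transpose of this complex is
\[
\CC\lra V^\vee\lra K^\vee=\bw^2V^\vee/K^\perp,\qquad 1\mapsto a,\quad b\mapsto a\wedge b.
\]
It is exact in the middle because $a\notin\R(V,K)$. Both maps therefore have constant rank, and we get an exact sequence of vector bundles
\begin{equation}\label{eq:Q}
0\lra\OO_\PP(-2)\lra V^\vee\oo\OO_\PP(-1)\lra K^\vee\oo\OO_\PP\lra Q\lra 0,
\end{equation}
which defines $Q$. It shows that $\det Q\cong\OO_\PP(n-2)$. In particular, the rank $r$ of $Q$ is positive.

\begin{lem}\label{lem:tensor}
For all $k\geq 0$, $i\geq 1$ and $j\geq -i$, one has $H^i\bigl(\PP,Q^{\oo k}(j)\bigr)=0$.
\end{lem}

\begin{proof}
For $k=0$, recall that a higher cohomology group $H^i(\PP,\OO_\PP(j))$ is non-zero only if $i=n-1$ and $j\leq -n$. Assume the statement for $T:=Q^{\oo k}$. Tensor \eqref{eq:Q} with $T(j)$ and split the result into two short exact sequences. This shows that $H^i(\PP,Q\oo T(j))$ vanishes as soon as
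\[
H^i\bigl(\PP,T(j)\bigr),\qquad H^{i+1}\bigl(\PP,T(j-1)\bigr),\qquad H^{i+2}\bigl(\PP,T(j-2)\bigr)
\]
do. All three are zero by the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}(i)]
The kernel of $V\oo\OO_\PP(1)\to\OO_\PP(2)$ is $\Omega_\PP(2)$, so $Z_q=H^0(\PP,\Omega_\PP(q+2))$, and the dual of \eqref{eq:Q} gives an exact sequence
\[
0\lra Q^\vee\lra K\oo\OO_\PP\stackrel{\delta_2}\lra\Omega_\PP(2)\lra 0.
\]
Twist by $\OO_\PP(q)$ and take cohomology. Since $Q^\vee\cong\bw^{r-1}Q\oo(\det Q)^{-1}$, we find
\[
W_q(V,K)\cong H^1\bigl(\PP,Q^\vee(q)\bigr)\cong H^1\bigl(\PP,(\bw^{r-1}Q)(q-n+2)\bigr).
\]
Antisymmetrization makes $\bw^{r-1}Q$ a direct summand of $Q^{\oo(r-1)}$. By Lemma \ref{lem:tensor}, the last group vanishes when $q-n+2\geq -1$, that is, when $q\geq n-3$.
\end{proof}

\subsection{The Hilbert function}
As $\delta_1$ is surjective, we have
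\[
\dim Z_q=n\binom{n+q}{q+1}-\binom{n+q+1}{q+2}=\frac{(n-1)(n+q)}{q+2}\,\dim S_q,
\]
and hence
\begin{equation}\label{eq:count}
\dim Z_q-(2n-3)\dim S_q=\binom{n+q-1}{q}\frac{(n-2)(n-q-3)}{q+2}.
\end{equation}
From now on we regard the elements of $\bw^2V$ as linear forms on $\Gr_2(V^\vee)$ in its Pl\"ucker embedding. Then $\R(V,K)=\{0\}$ if and only if the elements of $K$ have no common zero on $\Gr_2(V^\vee)$.

\begin{proof}[Proof of Theorem \ref{thm:vanishing}(ii) and (iii)]
(ii) Since $\Gr_2(V^\vee)$ has dimension $2n-4$, a general choice of $2n-3$ elements of $K$ has no common zero on it, whereas fewer linear forms always have one. These elements thus span a subspace $K'\subseteq K$ of dimension $2n-3$ with $\R(V,K')=\{0\}$. As $W_q(V,K)$ is a quotient of $W_q(V,K')$, it suffices to prove equality when $\dim K=2n-3$.

For $q=n-3$, the map $\delta_2\colon K\oo S_q\to Z_q$ is then surjective by (i), hence injective by \eqref{eq:count}. It is also injective for $q<n-3$, because multiplying a non-zero element of its kernel by a non-zero linear form gives one of the next degree. So $\dim W_q(V,K)$ equals \eqref{eq:count}.

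(iii) Let $0\neq a\wedge b\in K^\perp$, and define a linear functional on $V\oo S_{q+1}$ by $\ell(v\oo f):=b(v)f(a)$. For $\omega\in\bw^2V$ and $f\in S_q$ we have
\[
\ell\bigl(\delta_2(\omega\oo f)\bigr)=\langle a\wedge b,\omega\rangle\, f(a).
\]
Thus $\ell$ vanishes on $\delta_2(K\oo S_q)$, but not on $\delta_2\bigl(\bw^2V\oo S_q\bigr)\subseteq Z_q$.
\end{proof}

\begin{rmk}
The characteristic entered only through the division by $(r-1)!$ in the antisymmetrization. After replacing $K$ by $K'$ we have $r-1=n-3$. The proof of Theorem \ref{thm:vanishing} therefore works over an algebraically closed field of characteristic $p\geq n-2$, which is the full range of \cite[Theorems 1.3 and 1.4]{AFPRW1}.
\end{rmk}

\section{The Chow form and the resonance divisor}

Set $m:=2n-3$ and
\[
\HH:=\bigl(\bw^2V\bigr)^{\oplus m}=\Hom\bigl(\bw^2V^\vee,\CC^m\bigr).
\]
Let $Y\subseteq\HH$ be the set of tuples $\omega=(\omega_1,\ldots,\omega_m)$ having a common zero on $\Gr_2(V^\vee)$. The next lemma is the classical construction of the \emph{Chow form} \cite[Chapter 3]{GKZ}. We include its proof, which is valid for all $n\geq 2$.

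\begin{lem}\label{lem:chow}
The set $Y$ is an irreducible hypersurface. Its irreducible equation $\Delta$ is homogeneous in each $\omega_i$, of degree $c$ given by \eqref{eq:catalan}.
\end{lem}

\begin{proof}
The pairs $(p,\omega)\in\Gr_2(V^\vee)\times\HH$ with $\omega_1(p)=\cdots=\omega_m(p)=0$ form a vector bundle over $\Gr_2(V^\vee)$, whose total space has dimension $\dim\HH-1$. Its image $Y$ is therefore a proper irreducible closed subset of $\HH$. General forms $\omega_2,\ldots,\omega_m$ vanish simultaneously at exactly $c$ points $p_1,\ldots,p_c$ of $\Gr_2(V^\vee)$. The corresponding slice of $Y$ is the union of the $c$ distinct hyperplanes $\{\omega_1:\omega_1(p_j)=0\}$, so $Y$ is a hypersurface.

Since $Y$ is stable under rescaling any $\omega_i$, the polynomial $\Delta$ is homogeneous in each of them. In characteristic zero a general slice of a reduced hypersurface is reduced, so $\Delta$ has degree $c$ in $\omega_1$. By symmetry the same holds for every $\omega_i$.
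\end{proof}

\subsection{The Koszul divisor}
For $\omega\in\HH$, consider the linear map
\[
\Theta(\omega)\colon S_{n-3}^{\oplus m}\lra Z_{n-3},\qquad (f_1,\ldots,f_m)\mapsto\sum_{i=1}^m\delta_2(\omega_i\oo f_i).
\]
By \eqref{eq:count} it is given by a square matrix. Its cokernel is $W_{n-3}(V,K)$, where $K$ is the span of the $\omega_i$.

\begin{proof}[Proof of Theorem \ref{thm:divisors}]
By parts (i) and (iii) of Theorem \ref{thm:vanishing}, the zero set of $\det\Theta$ is $Y$. Hence $\det\Theta$ is a power of $\Delta$, up to a non-zero scalar. Its degree in $\omega_1$ is the number of columns that involve $\omega_1$, namely $\dim S_{n-3}=\binom{2n-4}{n-3}=(n-2)c$. Therefore
\begin{equation}\label{eq:det}
\det\Theta=\lambda\cdot\Delta^{n-2}\quad\mbox{ for some }\lambda\in\CC^*.
\end{equation}
The linearly independent tuples form a principal $\GL_m$-bundle over $\GG$, on which $\det\Theta$ and $\Delta$ are the equations of the pull-backs of $\DK$ and $\DR$. The theorem follows.
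\end{proof}

\subsection{The class of the resonance divisor}\label{subsec:class}
Let $\phi\colon\bw^2\E\to\F$ be as in Theorem \ref{thm:class}, and take $n=e$ and $V^\vee=\CC^e$. On a chart $U\to X$ over which $\E$ and $\F$ are trivialized, $\phi$ becomes a morphism $\phi_U\colon U\to\HH$. The kernel of $\phi_U(x)$ contains a tensor $s_1\wedge s_2\neq 0$ exactly when $\phi_U(x)\in Y$.

\begin{defn}\label{def:res}
The scheme structure on $\Res(\phi)$ is the one pulled back from the reduced hypersurface $Y$. Its local equation on $U$ is $\Delta(\phi_U)$.
\end{defn}

\begin{rmk}
This is the divisor studied in \cite{AFRW}. Wherever $\phi$ is surjective, it is the pull-back of $\DR$ under $x\mapsto(\Ker\phi_U(x))^\perp$, as in \cite[Definition 3.6]{AFRW}. On all of $X$, formula \eqref{eq:det} identifies $(e-2)\cdot\Res(\phi)$ with the degeneracy divisor of $\Theta(\phi_U)$, whose transpose is the morphism $\vartheta$ used in \cite{AFRW} to compute the class. The proof below needs only Lemma \ref{lem:chow}.
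\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:class}]
A change of trivializations $(A,B)\in\GL_e\times\GL_m$ acts on $\HH$ by $\omega\mapsto B\circ\omega\circ\bw^2A^{-1}$. This action preserves $Y$, so it multiplies $\Delta$ by a character. Every character of a general linear group is a power of the determinant, hence there are integers $\alpha,\beta$ with
\begin{equation}\label{eq:weight}
\Delta\bigl(B\circ\omega\circ\bw^2A^{-1}\bigr)=(\det A)^{\alpha}(\det B)^{\beta}\,\Delta(\omega).
\end{equation}
Take $A=s\cdot\mathrm{Id}$ and $B=t\cdot\mathrm{Id}$. Since $\Delta$ has total degree $mc$, we get $(ts^{-2})^{mc}=s^{e\alpha}t^{m\beta}$, that is,
\[
\beta=c\qquad\mbox{and}\qquad\alpha=-\frac{2m}{e}\,c=-\frac{4e-6}{e}\,c.
\]
Applied to the transition matrices of $\E$ and $\F$, formula \eqref{eq:weight} says that the functions $\Delta(\phi_U)$ glue to a section of $(\det\E)^{\oo\alpha}\oo(\det\F)^{\oo\beta}$. The divisor of this section is $\Res(\phi)$. Its class is thus $\beta\,c_1(\F)+\alpha\,c_1(\E)$, which is the stated formula.
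\end{proof}

\begin{thebibliography}{AFPRW2}

\bibitem[AFPRW1]{AFPRW1} M. Aprodu, G. Farkas, \c S. Papadima, C. Raicu and J. Weyman, \emph{Koszul modules and Green's conjecture}, Invent. Math. \textbf{218} (2019), 657--720.

\bibitem[AFPRW2]{AFPRW2} M. Aprodu, G. Farkas, \c S. Papadima, C. Raicu and J. Weyman, \emph{Topological invariants of groups and Koszul modules}, Duke Math. J. \textbf{171} (2022), 2013--2046.

\bibitem[AFRW]{AFRW} M. Aprodu, G. Farkas, C. Raicu and J. Weyman, \emph{Koszul modules with vanishing resonance in algebraic geometry}, Selecta Math. \textbf{30} (2024), arXiv:2201.00839.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{3264 and all that}, Cambridge University Press, 2016.

\bibitem[F]{F} G. Farkas, \emph{Syzygies and Koszul modules in geometry}, arXiv:2602.22493.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

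\bibitem[L87]{L87} R. Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

\bibitem[L04]{L04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LP]{LP} R. Lazarsfeld and M. Popa, \emph{Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. \textbf{182} (2010), 605--633.

\bibitem[PS]{PS} \c S. Papadima and A. Suciu, \emph{Vanishing resonance and representations of Lie algebras}, J. Reine Angew. Math. \textbf{706} (2015), 83--101.

\bibitem[RS]{RS} C. Raicu and S. Sam, \emph{Bi-graded Koszul modules, K3 carpets, and Green's conjecture}, Compos. Math. \textbf{158} (2022), 33--56.

\bibitem[RV]{RV} C. Raicu and K. VandeBogert, \emph{Stable sheaf cohomology on flag varieties}, arXiv:2306.14282.

\bibitem[T]{T} D. Tseng, \emph{Divisors on the moduli space of curves from divisorial conditions on hypersurfaces}, arXiv:1901.11154.

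\bibitem[Y]{Y} F. Yang, \emph{Higher syzygy bundles and the Eisenbud--Huneke--Ulrich conjecture}, arXiv:2606.14596.

\end{thebibliography}

\end{document}
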